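\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{ex}[subsubsection]{Example}

\newcommand\sss{\subsubsection}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\bA{\mathbf{A}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cR{\mathcal{R}}
\newcommand\cT{\mathcal{T}}
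\newcommand\cW{\mathcal{W}}
\newcommand\frS{\mathfrak{S}}
\newcommand\frX{\mathfrak{X}}
\newcommand\frY{\mathfrak{Y}}
\newcommand\frb{\mathfrak{b}}
\newcommand\frh{\mathfrak{h}}
\newcommand\frakm{\mathfrak{m}}
\newcommand\frp{\mathfrak{p}}
\newcommand\frq{\mathfrak{q}}
\newcommand\ph{\varphi}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\newcommand\Xtri{X_{\mathrm{tri}}}
\newcommand\Utri{U_{\mathrm{tri}}}
\newcommand\Dcris{D_{\mathrm{cris}}}
\newcommand\DdR{D_{\mathrm{dR}}}
\newcommand\Drig{D_{\mathrm{rig}}}
\newcommand\Art{\mathrm{Art}_L}
\newcommand\tl[1]{[\![#1]\!]}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Fl{Fl}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\pos{pos}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Spf{Spf}
\DeclareMathOperator\syt{syt}
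\DeclareMathOperator\unr{unr}
\DeclareMathOperator\weight{wt}

\title[Singularities of the trianguline variety]{Singularities of the trianguline variety at repeated Frobenius eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Breuil, Hellmann and Schraen proved that the trianguline variety is locally irreducible, normal and Cohen--Macaulay at generic crystalline points of regular weight. We show that all three properties fail without genericity. To do so, we determine the completed local ring at crystalline points of regular weight whose Frobenius eigenvalues have arbitrary multiplicities, provided that no two of them have ratio the order of the residue field. The branches at such a point correspond to the connected components of an intersection of Schubert varieties with a product of Springer fibers. Over every $p$-adic field their number is unbounded, even when each eigenvalue is only double. At points of dominant weight there is a single branch, but it need not be normal, and its normalization need not be Cohen--Macaulay. This happens for symmetric powers of supersingular elliptic curves over $\QQ_p$.
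\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the local geometry of the trianguline variety, the space of local Galois representations on which eigenvarieties are modeled. It contains (i) a description of the completed local rings at crystalline points with repeated Frobenius eigenvalues, stated in Theorem~\ref{thm:intro model}; (ii) crystalline points through which arbitrarily many branches pass, stated in Theorem~\ref{thm:intro branches}; and (iii) the failure of normality and of the Cohen--Macaulay property at points of dominant weight, stated in Theorem~\ref{thm:intro dominant}. Together they answer in the negative the question, left open by \cite{BHS19}, of whether the main local theorem of that paper holds without its genericity hypothesis. (Earlier work is discussed in Remark~\ref{rem:history}.)

The introduction first recalls the generic case, then states the results, and then outlines the proofs.

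\subsection{Background}

Let $K$ be an extension of $\QQ_p$ of finite degree $d$, with absolute Galois group $\cG_K$, maximal unramified subfield $K_0$, and residue field of order $q=p^f$. Let $L$ be a finite extension of $\QQ_p$ such that the set $\Sigma$ of embeddings $K\to L$ has $d$ elements.

\sss{The trianguline variety}
Fix a continuous representation $\bar r$ of $\cG_K$ of dimension $n$ over the residue field of $L$. Let $\frX$ be the rigid generic fiber of its framed deformation ring, and let $\cT$ be the rigid space of continuous characters of $K^\times$. For $k\in\ZZ^\Sigma$ we write $z^k$ for the character $\prod_\tau\tau(z)^{k_\tau}$, and $\unr(a)$ is the unramified character sending a uniformizer to $a$.

Let $\Utri\subset\frX\times\cT^n$ be the set of pairs $(r,\delta)$ such that $r$ is trianguline of parameter $\delta$, and no ratio $\delta_i/\delta_j$ with $i\ne j$ has the form $z^{-k}$ or $\unr(q^{-1})z^{k+1}$ with $k\in\ZZ_{\ge0}^\Sigma$. The {\em trianguline variety} $\Xtri$ is the reduced Zariski closure of $\Utri$; see \cite[\S2.2]{BHS17a}. A {\em branch} of $\Xtri$ at a point is a minimal prime of its completed local ring.

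\sss{Crystalline points}\label{sss:points}
Let $r\in\frX(L)$ be crystalline. Throughout, $r$ has {\em regular weight}, meaning that its Hodge--Tate weights
\[
h_{\tau,1}<\dots<h_{\tau,n}
\]
are distinct for each $\tau\in\Sigma$. Assume that the eigenvalues of $\ph^f$ on $\Dcris(r)$ lie in $L$, and fix an ordering $(\ph_1,\dots,\ph_n)$ of them. For $w=(w_\tau)\in\frS_n^\Sigma$, put
\[
x_w=(r,\delta_w)\in(\frX\times\cT^n)(L),\qquad \delta_{w,i}(z)=\unr(\ph_i)(z)\prod_{\tau\in\Sigma}\tau(z)^{h_{\tau,w_\tau(i)}}.
\]
Every point of $\Xtri$ above $r$ has this form, for some ordering and some $w$ \cite[Lemma 2.1]{BHS17b}. We write $w_0$ for the longest element and call $x_{w_0}$ the {\em dominant} point. The points attached to classical automorphic forms are dominant.

\begin{theorem}[Breuil--Hellmann--Schraen {\cite[Theorem 1.4]{BHS19}}]\label{thm:BHS}
Suppose that $\ph_i/\ph_j\notin\{1,q\}$ for all $i\neq j$. If $x_w$ lies on $\Xtri$, then $\Xtri$ is normal and Cohen--Macaulay at $x_w$. In particular it has one branch there.
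\end{theorem}

Local irreducibility is the geometric input to the classicality theorem of \cite{BHS19}.

\subsection{Main results}

We allow the eigenvalues to coincide, and assume only that
\begin{equation}\label{eq:hyp}
\ph_i/\ph_j\neq q\quad\text{for all } i,j.
\end{equation}

\sss{Refinements}\label{sss:refinements}
A {\em refinement} is a complete flag $F$ of $\ph$-stable $K_0\otimes L$-submodules of $\Dcris(r)$ such that $\ph^f$ acts on $\gr_iF$ by $\ph_i$. When the $\ph_i$ are distinct there is exactly one. In general the refinements form a projective variety $\cB$ over $L$. It is a product of Springer fibers, one for each eigenvalue, so it is geometrically connected.

A refinement induces a flag $F_\tau$ in the $\tau$-component of $\DdR(r)$. That space also carries the Hodge flag $G_\tau$, indexed so that $\gr_jG_\tau$ has weight $h_{\tau,j}$. Define the closed subvariety
\[
\cB_w=\{F\in\cB\mid\pos(F_\tau,G_\tau)\le w_\tau\text{ for all }\tau\},
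\]
where $\pos$ is the relative position and $\le$ is the Bruhat order. Note that $\cB_{w_0}=\cB$.

In Definition~\ref{def:model} we introduce an algebraic variety $Z_w$. Its points are tuples of $d+1$ simultaneously triangularizable matrices, together with Hodge flags and orderings of the eigenvalues.

\begin{theorem}[See Section~\ref{s:comparison}]\label{thm:intro model}
Assume \eqref{eq:hyp}. The point $x_w$ lies on $\Xtri$ if and only if $\cB_w$ is non-empty. In that case:
\begin{enumerate}
\item There is a point $z\in Z_w(L)$ and an isomorphism
\[
\wh\cO_{\Xtri,x_w}\tl{y_1,\dots,y_e}\simeq\wh\cO_{Z_w,z}\tl{y'_1,\dots,y'_{n^2}},
\]
where $e$ is the sum of the squares of the multiplicities of the eigenvalues.
\item The branches of $\Xtri$ at $x_w$ are in bijection with the connected components of $\cB_w$. In particular, there is exactly one branch at $x_{w_0}$.
\end{enumerate}
\end{theorem}

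\sss{Failure of local irreducibility}
For a partition $\lambda$, let $\syt(\lambda)$ be the number of standard Young tableaux of shape $\lambda$.

\begin{theorem}[See Section~\ref{ss:branches}]\label{thm:intro branches}
Let $K$ be any finite extension of $\QQ_p$, and let $\lambda$ be a partition of an integer $m\ge2$. For suitable $L$ and $\bar r$, there is a crystalline representation $r$ of dimension $2m$ and of regular weight, whose Frobenius is semisimple with all eigenvalues of multiplicity two, and a point $x_w$ above $r$ at which $\Xtri$ has exactly $\syt(\lambda)$ branches.

If $\syt(\lambda)>1$, then $\Xtri$ is neither normal nor Cohen--Macaulay at $x_w$.
\end{theorem}

The partition $(2,1)$ gives two branches in dimension $n=6$.

\sss{Dominant points}
Although a dominant point lies on a single branch, the other two conclusions of Theorem~\ref{thm:BHS} can fail there, whatever the Hodge filtration is.

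\begin{theorem}[See Section~\ref{ss:dominant}]\label{thm:intro dominant}
Assume \eqref{eq:hyp}, and assume that $\ph^f$ is semisimple.
\begin{enumerate}
\item If six consecutive terms of $(\ph_1,\dots,\ph_n)$ are equal, then the local ring of $\Xtri$ at $x_{w_0}$ does not satisfy Serre's condition $S_2$. Hence it is neither normal nor Cohen--Macaulay.
\item If ten consecutive terms are equal, then the normalization of this local ring is not Cohen--Macaulay.
\end{enumerate}
\end{theorem}

\begin{ex}
Let $E$ be an elliptic curve over $\QQ_p$ with good reduction and $a_p=0$, and let $r=\mathrm{Sym}^{n-1}V_pE$. The weights are $0,\dots,n-1$. Frobenius is semisimple, and its eigenvalues are $\pm\mu$ for some $\mu$, with multiplicities $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$. Order them so that equal ones are adjacent. Then $\Xtri$ is not normal at the dominant point above $\mathrm{Sym}^{10}V_pE$, and its normalization is not Cohen--Macaulay at the dominant point above $\mathrm{Sym}^{18}V_pE$. Over the unramified quadratic extension of $\QQ_p$, Frobenius becomes scalar, and $\mathrm{Sym}^5$ and $\mathrm{Sym}^9$ suffice.
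\end{ex}

\begin{remark}
We do not claim that six and ten are the smallest possible numbers. We also do not describe $\Xtri$ at points where \eqref{eq:hyp} fails, or at non-crystalline points.
\end{remark}

\begin{remark}\label{rem:history}
The generic case of Theorem~\ref{thm:intro model} is contained in \cite[Theorems 1.4, 1.5 and 1.7]{BHS19}, and we follow the strategy of that paper. Wu \cite{Wu} extended the local model and local irreducibility to generic points whose weights are not distinct. Mowlavi \cite{Mow} studied tangent spaces at generic companion points. Qian \cite{Qian} determined, under regularity conditions, which points of $\Xtri$ lie above a given representation that need not be crystalline; the first sentence of Theorem~\ref{thm:intro model} is a statement of that kind. Conti, Moakher and Quast \cite{CMQ} proved normality and the Cohen--Macaulay property for reductive groups, again under a regularity condition.

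For the eigencurve at weight one points with scalar Frobenius, where the Hodge--Tate weights are equal, several components can meet; see Betina--Maksoud--Pozzi \cite{BMP}. We know of no earlier local model at points of regular weight with repeated eigenvalues in general rank, and of no earlier crystalline point of regular weight where $\Xtri$ was shown not to be normal.

On the algebraic side, Vilonen and Xue \cite{VX} found related pathologies for null-cones in several copies of a Lie algebra. The idea of using quiver Grassmannians as a source of prescribed geometry is familiar from Reineke \cite{Rei}.
\end{remark}

\subsection{Idea of proof}

Let $M=\Drig(r)[1/t]$. In the generic case, $M$ has a unique triangulation with the given parameter, and \cite{BHS19} compares the deformations of the triangulated module with pairs of flags stable under an endomorphism. When eigenvalues repeat, the triangulations form the variety $\cB$, and a point of $\Xtri$ does not remember which one was chosen.

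We therefore describe the deformations of $M$ with no triangulation. The category generated by the constituents of $M$ is hereditary, and Fontaine's operators $\nu_\tau$ account for all of its extension classes except one self-extension of each constituent. It follows that the category consists of nilpotent representations of a quiver (Proposition~\ref{p:quiver}). In these coordinates, $\Xtri$ is the image of a normal variety $\wt Z_w$ under a proper birational map which forgets a flag, and whose fiber at the given point is $\cB_w$.

A disconnected fiber produces several branches, and a fiber with non-zero first Betti number prevents the normalization from being Cohen--Macaulay. At a dominant point the fiber is connected, but we find such fibers arbitrarily close to it.

\subsection{Conventions}

\sss{}
The cyclotomic character has Hodge--Tate weight $1$, and $\weight_\tau(\delta)$ is the $\tau$-weight of a character $\delta$. We write $\Art$ for the category of local Artinian $L$-algebras with residue field $L$. For a finite-dimensional commutative $L$-algebra $A$, we write $\cR_A$ for the Robba ring of $K$ with coefficients in $A$, and $\cR_A(\delta)$ for the $(\ph,\Gamma_K)$-module of rank one attached to $\delta$ \cite[\S6.2]{KPX}. We write $t$ for Fontaine's element.

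\sss{}
Flags are increasing, and $\Fl(V)$ is the variety of complete flags in $V$. Two flags satisfy $\pos(F,G)=u\in\frS_n$ if there is a basis $(e_i)$ such that $F_j$ is spanned by the $e_i$ with $i\le j$, and $G_j$ by the $e_i$ with $u(i)\le j$.

\sss{}\label{sss:excellent}
All local rings below are excellent and of characteristic zero. We use without further comment that being reduced, normal, $S_2$ or Cohen--Macaulay is unaffected by completion, by adjoining power series variables, and by extending the ground field, and that normalization commutes with these operations; see \cite[\S7.8]{EGA}.

\section{The local model}\label{s:model}

In this section we define $Z_w$ and relate its singularities to the fibers of a proper birational map. Only algebraic geometry over a field $k$ of characteristic zero is involved.

\subsection{Definition}

\sss{Pairs of flags}\label{sss:Xu}
Let $V$ be a vector space of dimension $n$. For $u\in\frS_n$, let
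\[
X_u\subset\End(V)\times\Fl(V)\times\Fl(V)
\]
be the closure of the set of triples $(\nu,F,G)$ such that $\pos(F,G)=u$ and $\nu$ stabilizes $F$ and $G$. This set is a vector bundle over a $\GL(V)$-orbit, and $X_u$ is geometrically irreducible of dimension $n^2$. It is stable under scaling $\nu$. By \cite[Theorem 1.6]{BHS19}, $X_u$ is normal.

We will use two facts which follow directly from the definition.
\begin{enumerate}
\item[(X1)] A triple $(0,F,G)$ lies in $X_u$ if and only if $\pos(F,G)\le u$.
\item[(X2)] Suppose that $\nu$ has distinct eigenvalues, stabilizes $F$ and $G$, and has the same eigenvalue on $\gr_iF$ and on $\gr_{u(i)}G$ for each $i$. Then $\pos(F,G)=u$, so $(\nu,F,G)\in X_u$.
\end{enumerate}

\sss{Graded flags}
Let $S$ be a finite set, and let $(\ph_1,\dots,\ph_n)\in S^n$. Suppose that $V=\bigoplus_{\alpha\in S}V_\alpha$, where $\dim V_\alpha$ is the number of $i$ with $\ph_i=\alpha$. Put $H=\prod_\alpha\GL(V_\alpha)$, and let $\frh\subset\End(V)$ be its Lie algebra.

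Let $\cF\subset\Fl(V)$ be the variety of flags of graded subspaces such that $\gr_iF$ has degree $\ph_i$. It is isomorphic to the flag variety of $H$. Let
\[
Y=\{(\Phi,(\nu_\tau,G_\tau)_{\tau\in\Sigma})\mid\Phi\in\frh,\ G_\tau\in\Fl(V),\ \nu_\tau\in\End(V)\text{ stabilizes }G_\tau\},
\]
and let $\bA$ be the affine space with coordinates $a_i$ and $b_{\tau,i}$, for $1\le i\le n$ and $\tau\in\Sigma$.

\begin{defn}\label{def:model}
For $w\in\frS_n^\Sigma$, let $\wt Z_w\subset\cF\times Y$ be the closed subvariety defined by the conditions that $\Phi$ stabilizes $F$ and that $(\nu_\tau,F,G_\tau)\in X_{w_\tau}$ for all $\tau$. Let
\[
\pi:\wt Z_w\longrightarrow Y\times\bA
\]
be the map that forgets $F$ and records the eigenvalues $a_i$ of $\Phi$ and $b_{\tau,i}$ of $\nu_\tau$ on $\gr_iF$. It is projective. The {\em local model} $Z_w$ is its image, with the reduced structure.
\end{defn}

The group $H$ acts on $Y$, and $Z_w$ is $H$-stable. Let $Z_w^\circ\subset Z_w$ be the open subset on which the $n$ tuples $(\ph_i,a_i,(b_{\tau,i})_\tau)$ are pairwise distinct.

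\subsection{Fibers and singularities}

\begin{lemma}\label{l:small}
\begin{enumerate}
\item The variety $\wt Z_w$ is normal and geometrically irreducible, of dimension $\dim H+d\,n(n+1)/2$.
\item The map $\pi$ is an isomorphism over $Z_w^\circ$, and the complement of $\pi^{-1}(Z_w^\circ)$ in $\wt Z_w$ has codimension at least two.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $F\in\cF$, and let $\frb\subset\frh$ be its stabilizer. The projection of $X_u$ to its first flag is a locally trivial fibration. So its fiber $Q_u$ over $F$ is normal and geometrically irreducible, of dimension $n(n+1)/2$. Likewise $\wt Z_w\to\cF$ is locally trivial, with fiber $\frb\times\prod_\tau Q_{w_\tau}$.

(2) Fix a point of $Z_w^\circ$. A $k$-linear combination $\theta$ of $\Phi$, the $\nu_\tau$ and the projectors onto the $V_\alpha$ acts on $\gr_iF$ by a function $c_i$ on $\bA$. Choose $\theta$ such that the $c_i$ take distinct values at our point. Over the open set where the differences $c_i-c_j$ are invertible, every scheme-valued point of $\wt Z_w$ satisfies
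\[
F_i=\ker\prod_{j\le i}(\theta-c_j).
\]
Thus $\pi$ is a proper monomorphism there, hence a closed immersion, hence an isomorphism onto its reduced image.

Let $i\neq j$ with $\ph_i=\ph_j$. The equation $a_i=a_j$ defines a hyperplane in $\frb$. The equation $b_{\tau,i}=b_{\tau,j}$ defines a proper closed subset of $Q_{w_\tau}$, since $Q_{w_\tau}$ has points where $\nu_\tau$ has distinct eigenvalues. These conditions concern different factors, so together they have codimension at least two.
\end{proof}

By the lemma, the Stein factorization of $\pi$ is
\[
\wt Z_w\xrightarrow{\ \rho\ }Z_w^{\mathrm{norm}}\longrightarrow Z_w,
\]
where the second map is the normalization.

\begin{cor}\label{c:branches}
Let $y$ be a closed point of $Z_w$.
\begin{enumerate}
\item The minimal primes of $\wh\cO_{Z_w,y}$ are in bijection with the connected components of $\pi^{-1}(y)$.
\item The ring $\cO_{Z_w,y}$ is normal if and only if it satisfies $S_2$.
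\item Let $R$ be a complete local domain, and let $\Spec R\to\wt Z_w$ send the closed point to a point $F$ of $\pi^{-1}(y)$ and the generic point into $\pi^{-1}(Z_w^\circ)$. Then the kernel of $\wh\cO_{Z_w,y}\to R$ contains exactly one minimal prime, namely the one attached to the component of $F$.
\end{enumerate}
\end{cor}

\begin{proof}
Both sets in (1) are in bijection with the points of $Z_w^{\mathrm{norm}}$ above $y$; for the first set this is \cite[7.8.3]{EGA}. The open set $Z_w^\circ$ is normal and its complement has codimension at least two. So $Z_w$ is regular in codimension one, and (2) is Serre's criterion.

In (3), let $\frq$ be the kernel. The map to $R$ factors through the completed local ring of $Z_w^{\mathrm{norm}}$ at $\rho(F)$, so $\frq$ contains the minimal prime in question. Moreover $\frq$ lies over a point of $Z_w^\circ$, and the completion map is regular. So the localization of $\wh\cO_{Z_w,y}$ at $\frq$ is normal, and has only one minimal prime.
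\end{proof}

\begin{lemma}\label{l:H1}
Let $k=\CC$. If $Z_w^{\mathrm{norm}}$ is Cohen--Macaulay at a closed point $y'$, then $H^1(\rho^{-1}(y'),\ZZ)=0$.
\end{lemma}

\begin{proof}
Let $U$ be a Cohen--Macaulay affine neighborhood of $y'$, and put $\wt U=\rho^{-1}(U)$. Let $C\subset U$ be the closed set over which the fibers of $\rho$ have positive dimension, and put $E=\rho^{-1}(C)$. By Zariski's main theorem, $\wt U\smallsetminus E\simeq U\smallsetminus C$. By Lemma~\ref{l:small}, $E$ has codimension at least two. Hence $C$ has codimension at least three.

Since $\wt U$ is normal, $H^1_E(\wt U,\cO)=0$. Since $U$ is Cohen--Macaulay, $H^2_C(U,\cO)=0$. Therefore
\[
H^1(\wt U,\cO)\hookrightarrow H^1(\wt U\smallsetminus E,\cO)=H^1(U\smallsetminus C,\cO)=H^2_C(U,\cO)=0.
\]
So $R^1\rho_*\cO=0$ on $U$, and the same holds for the associated analytic spaces. Now apply $\rho_*$ to the exponential sequence. We have $\rho_*\cO=\cO$ and $\rho_*\cO^\times=\cO^\times$, and the exponential map between these sheaves is surjective. Thus $R^1\rho_*\ZZ$ embeds in $R^1\rho_*\cO=0$. Proper base change finishes the proof.
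\end{proof}

\section{Quiver representations and $(\ph,\Gamma_K)$-modules}\label{s:quiver}

The main result of this section is Proposition~\ref{p:quiver}. It gives matrix coordinates on the deformations of $\Drig(r)[1/t]$ that do not depend on a triangulation. We fix a finite set $S\subset L^\times$ such that $\alpha/\beta\neq q$ for all $\alpha,\beta\in S$.

\subsection{Preliminaries}

\sss{Inverting $t$}
Let $\cA$ be the category of modules $D[1/t]$, where $D$ is a $(\ph,\Gamma_K)$-module over $\cR_L$. The torsion in the cokernel of a map of $(\ph,\Gamma_K)$-modules is killed by a power of $t$ \cite[\S4]{Liu}. So $\cA$ is abelian, and the subobjects of $D[1/t]$ correspond to the saturated $(\ph,\Gamma_K)$-submodules of $D$. In particular, objects of rank one are simple. Put
\[
H^i(D[1/t])=\varinjlim_kH^i(t^{-k}D).
\]
These groups satisfy the usual long exact sequences, and $\Ext^i_\cA(M,M')=H^i(M^\vee\otimes M')$ for $i=0,1$.

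For $\alpha\in S$, put $M_\alpha=\cR_L(\unr(\alpha))[1/t]$. Let $\cC\subset\cA$ be the full subcategory of successive extensions of the $M_\alpha$. It is closed under subobjects, quotients and extensions.

\sss{Fontaine's operator}\label{sss:Fontaine}
We recall three facts from \cite{Fon} and \cite[\S\S3.1--3.3, 3.5, 3.7]{BHS19}. None of them involves a genericity assumption.

\begin{enumerate}
\item[(F1)] The $B_{\mathrm{dR}}$-representation $W_{\mathrm{dR}}(M)$ of an object $M\in\cC$ is almost de Rham. Let $\omega_\tau(M)$ be the $\tau$-component of $D_{\mathrm{pdR}}(W_{\mathrm{dR}}(M))$. Then $\omega_\tau$ is an exact $L$-linear functor to vector spaces, and $\dim\omega_\tau(M)$ is the rank of $M$. It has a natural nilpotent endomorphism $\nu_\tau$. All the $\nu_\tau$ vanish on $M$ if and only if $M$ is de Rham, and then $\omega_\tau(M)$ is the $\tau$-component of $\DdR(M)$.

\item[(F2)] Let $D$ be a de Rham $(\ph,\Gamma_K)$-module of regular weight $(h_{\tau,j})$ with $M=D[1/t]\in\cC$, and let $A\in\Art$. The groupoid of deformations $D_A$ of $D$ is equivalent to the groupoid of deformations $M_A$ of $M$ equipped with $\nu_\tau$-stable flags $G_{\tau,A}$ in $\omega_\tau(M_A)$ lifting the Hodge flags. This is \cite[Theorem 3.2.5 and Proposition 3.5.1]{BHS19}.

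\item[(F3)] In this situation, let $c_{\tau,j}\in\frakm_A$ be the eigenvalue of $\nu_\tau$ on $\gr_jG_{\tau,A}$. Then the $\tau$-Sen polynomial of $D_A$ is $\prod_j(T-h_{\tau,j}-c_{\tau,j})$. See \cite[\S3.7]{BHS19}; we fix the sign of $\nu_\tau$ so that the formula holds as written.
\end{enumerate}

\begin{lemma}\label{l:ext}
Let $\alpha,\beta\in S$. Put $\epsilon=1$ if $\alpha=\beta$, and $\epsilon=0$ otherwise.
\begin{enumerate}
\item We have $\dim\Hom(M_\beta,M_\alpha)=\epsilon$ and $\dim\Ext^1(M_\beta,M_\alpha)=d+\epsilon$. Moreover $H^2(M_\beta^\vee\otimes M_\alpha)=0$.
\item The linear map
\[
\Ext^1(M_\beta,M_\alpha)\longrightarrow\bigoplus_{\tau\in\Sigma}\Hom_L(\omega_\tau(M_\beta),\omega_\tau(M_\alpha))
\]
that records the operators $\nu_\tau$ of an extension is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $D=\cR_L(\unr(\alpha/\beta))$. For $k\ge1$, all Sen weights of $t^{-k}D$ equal $-k$, so the torsion module $t^{-k}D/t^{-k+1}D$ has $H^0=0$. A torsion module has $H^2=0$ and Euler characteristic zero \cite[\S4]{Liu}, so this one has no cohomology. Hence $H^i(D[1/t])=H^i(D)$. Since $D$ has weight zero, \cite[Proposition 6.2.8]{KPX} gives the dimensions $\epsilon$, $d+\epsilon$ and $0$ for $i=0,1,2$.

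(2) By the proof of (1), a class in the kernel is represented by an extension $E$ of $\cR_L(\unr(\beta))$ by $\cR_L(\unr(\alpha))$, and $E$ is de Rham by (F1). By Berger's equivalence \cite{Ber}, it is determined by the corresponding extension of filtered $(\ph,N,\cG_K)$-modules. On that extension, inertia acts unipotently through a finite group, hence trivially. The filtration is concentrated in degree zero. Finally $N=0$, because $N$ divides the eigenvalues of $\ph^f$ by $q$.

So the kernel embeds into the group of extensions between two $\ph$-modules of rank one over $K_0\otimes L$, on which $\ph^f$ acts by $\beta$ and $\alpha$. This group has dimension $\epsilon$. By (1), the image has dimension at least $d$, which is the dimension of the target.
\end{proof}

\subsection{The equivalence}

Let $\cN$ be the following category. An object is a finite-dimensional $S$-graded vector space $V$, with a graded endomorphism $\Phi$ and endomorphisms $(\nu_\tau)_{\tau\in\Sigma}$, which has a stable complete flag of graded subspaces on whose quotients all these endomorphisms vanish. The $\nu_\tau$ need not be graded.

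Writing the $\nu_\tau$ as block matrices, we see that $\cN$ is the category of nilpotent representations of a quiver with vertex set $S$. It has $d$ arrows from $\beta$ to $\alpha$ if $\beta\neq\alpha$, and $d+1$ loops at each vertex.

\begin{prop}\label{p:quiver}
Fix $\tau_1\in\Sigma$ and put $\omega=\omega_{\tau_1}$. There are isomorphisms of functors $\omega_\tau\simeq\omega$, an $S$-grading of $\omega$, and a graded endomorphism $\Phi$ of $\omega$, such that
\[
M\longmapsto(\omega(M),\Phi,(\nu_\tau)_\tau)
\]
is an equivalence $\cC\simeq\cN$. It sends $M_\alpha$ to a line in degree $\alpha$.
\end{prop}

\begin{proof}
The functor $\omega$ is exact and faithful. By Gabriel's theory of categories of finite length \cite[Chapter IV]{Gab}, it identifies $\cC$ with the category of finite-dimensional discrete modules over the pseudocompact algebra $\Lambda=\End(\omega)$. Let $J$ be the radical of $\Lambda$. The simple modules are lines, so $\Lambda/J=L^S$. Lift the idempotents of $L^S$ to orthogonal idempotents $e_\alpha\in\Lambda$ with sum $1$. They define the grading.

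The exact functor $\omega_\tau$ is represented by a projective pseudocompact module. The multiplicity of $\Lambda e_\alpha$ in this module is $\dim\omega_\tau(M_\alpha)=1$. So the module is isomorphic to $\Lambda$, and $\omega_\tau\simeq\omega$. Fix such isomorphisms, taking the identity for $\tau_1$. Each $\nu_\tau$ becomes an element of $\Lambda$. It kills the simple modules, so it lies in $J$.

On an extension of $M_\beta$ by $M_\alpha$, an element $\lambda\in J$ acts in the same way as $e_\alpha\lambda e_\beta$, through a map between the lines $\omega(M_\beta)$ and $\omega(M_\alpha)$. If all these maps vanish, the extension is killed by $J$ and therefore splits. After choosing bases of the lines, we thus obtain a surjection
\[
e_\alpha Je_\beta\longrightarrow\Ext^1(M_\beta,M_\alpha)^*.
\]
By Lemma~\ref{l:ext}, the images of the $d$ elements $e_\alpha\nu_\tau e_\beta$ are linearly independent. They form a basis if $\alpha\neq\beta$. If $\alpha=\beta$, we complete them to a basis by the image of an element $\Phi_\alpha\in e_\alpha Je_\alpha$. Put $\Phi=\sum_\alpha\Phi_\alpha$.

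We have defined an exact functor $\cC\to\cN$. By construction it is bijective on simple objects, and on $\Hom$ and $\Ext^1$ between simple objects. In both categories $\Ext^1$ is right exact in each variable. For $\cN$, this holds because path algebras are hereditary. For $\cC$, it holds because $H^2(M^\vee\otimes M')=0$, by Lemma~\ref{l:ext} and induction on the lengths. The five lemma and induction on the lengths now show that the functor is bijective on $\Hom$ and $\Ext^1$ between all objects. Hence it is fully faithful. Every object of $\cN$ is a successive extension of simple objects, so it is also essentially surjective.
\end{proof}

We fix these choices from now on.

\sss{Coefficients}\label{sss:coefficients}
Let $A$ be a finite-dimensional commutative $L$-algebra. The equivalence is $L$-linear, so it matches objects with an action of $A$. It is exact, so it commutes with tensor product over $A$ with finite $A$-modules, and it preserves flatness over $A$. For $A\in\Art$, a flat deformation of a free $\cR_L[1/t]$-module is free over $\cR_A[1/t]$.

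Thus deformations of $M\in\cC$ over $A$ are the same as deformations of the graded vector space $\omega(M)$ with its operators $\Phi$ and $\nu_\tau$. The nilpotence condition holds automatically for such a deformation.

\begin{lemma}\label{l:rank one}
Let $\alpha\in S$ and $k\in\ZZ^\Sigma$. For $A\in\Art$ and a lift $\delta:K^\times\to A^\times$ of $z^k\unr(\alpha)$, let $a(\delta)$ and $b_\tau(\delta)$ be the scalars by which $\Phi$ and $\nu_\tau$ act on $\omega(\cR_A(\delta)[1/t])$. Then $(a,(b_\tau)_\tau)$ is an isomorphism from the completion of $\cT$ at $z^k\unr(\alpha)$ to the completion of $\mathbb{A}^{d+1}$ at the origin. Moreover
\[
b_\tau(\delta)=\weight_\tau(\delta)-k_\tau.
\]
\end{lemma}

\begin{proof}
Twisting by $z^k$ does not change $\cR_A(\delta)[1/t]$, so this module is a deformation of $M_\alpha$. Both formal schemes are smooth. The map on tangent spaces is the composite
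\[
\Hom_{\mathrm{cont}}(K^\times,L)\to H^1(\cR_L)\to\Ext^1(M_\alpha,M_\alpha)\to L^{d+1}.
\]
These three maps are bijective, by local class field theory, the proof of Lemma~\ref{l:ext}, and Proposition~\ref{p:quiver} respectively. The last assertion is (F3) in rank one.
\end{proof}

\section{Comparison with the trianguline variety}\label{s:comparison}

This section contains the proof of Theorem~\ref{thm:intro model}. We return to the setting of Section~\ref{sss:points}, assume \eqref{eq:hyp}, and take $S=\{\ph_1,\dots,\ph_n\}$.

\subsection{The ambient spaces}

\sss{The point $z$}
Put $M=\Drig(r)[1/t]$. By Berger's theory \cite{Ber}, $M$ is obtained from $\Dcris(r)$ by extension of scalars, and its subobjects correspond to the $\ph$-stable submodules of $\Dcris(r)$. A refinement thus gives a filtration of $M$ with quotients $M_{\ph_i}$, so $M\in\cC$.

Apply the constructions of Section~\ref{s:model} over $L$ to the graded space $V=\omega(M)$. Then $\dim H=e$. The space $V$ carries a nilpotent operator $\Phi$, the operators $\nu_\tau=0$, and the Hodge flags $G_\tau$, transported by the isomorphisms $\omega_\tau\simeq\omega$. Together with the origin of $\bA$, they define a point
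\[
z\in(Y\times\bA)(L).
\]
If $\ph^f$ is semisimple, then $M$ is semisimple, and $\Phi=0$ at $z$.

\begin{lemma}\label{l:fiber}
The fiber $\pi^{-1}(z)\subset\wt Z_w$, with its reduced structure, is isomorphic to $\cB_w$.
\end{lemma}

\begin{proof}
Both are closed subvarieties of $\Fl(V)$, the second through $F\mapsto F_{\tau_1}$. So it suffices to compare their points over a finite extension $L'$ of $L$. Refinements over $L'$ correspond to filtrations of $M\otimes L'$ with quotients $M_{\ph_i}\otimes L'$. By Section~\ref{sss:coefficients}, these correspond to the $\Phi$-stable flags in $\cF(L')$. The isomorphism $\omega_\tau\simeq\omega$ is natural, so it carries $F_\tau$ to $F_{\tau_1}$. By (X1), the conditions $\pos(F_\tau,G_\tau)\le w_\tau$ are then the conditions that define the fiber.
\end{proof}

\sss{Framings}\label{sss:framings}
Let $\frY$ be the completion of $\frX\times\cT^n$ at $x_w$. Its points over $A\in\Art$ are the pairs $(r_A,\delta_A)$ lifting $(r,\delta_w)$ \cite[\S2.3]{Kis09}. Write $M_A=\Drig(r_A)[1/t]$. Let $P(A)$ be the set of triples $(r_A,\delta_A,\iota)$, where $\iota:A\otimes V\to\omega(M_A)$ is a graded isomorphism lifting the identity. We have maps
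\[
\frY\longleftarrow P\longrightarrow(Y\times\bA)^\wedge_z.
\]
The left map is a torsor under the formal group $\wh H$. The right map uses $\iota$ to transport $\Phi$, $\nu_\tau$ and $G_{\tau,A}$ to $A\otimes V$, and puts $a_i=a(\delta_{A,i})$ and $b_{\tau,i}=b_\tau(\delta_{A,i})$.

The right map is a torsor under the formal group of $\GL_n$. Indeed, $\Drig$ identifies the deformations of a Galois representation with those of its $(\ph,\Gamma_K)$-module \cite[\S\S2.2--2.3]{BC}. So by (F2), Section~\ref{sss:coefficients} and Lemma~\ref{l:rank one}, a point of the target determines $\delta_A$, and determines up to unique isomorphism a deformation of the representation together with $\iota$. What remains to be chosen is a basis of this deformation lifting the given one.

Both torsors are trivial, since the groups are formally smooth. A section of the left one gives a map
\[
\psi:\frY\longrightarrow(Y\times\bA)^\wedge_z.
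\]
Write $\psi^{-1}(Z_w)=\Spf R_w$, with $R_w=0$ if $z\notin Z_w$. Since $Z_w$ is $H$-stable, its preimage in $P\simeq\wh H\times\frY$ is $\wh H\times\Spf R_w$. So if $z\in Z_w$, then
\begin{equation}\label{eq:smooth equivalence}
R_w\tl{y_1,\dots,y_e}\simeq\wh\cO_{Z_w,z}\tl{y'_1,\dots,y'_{n^2}}.
\end{equation}
By Lemma~\ref{l:small}, $R_w$ is then reduced and equidimensional of dimension $n^2+d\,n(n+1)/2$. Comparing the minimal primes of the two sides and setting the $y_i$ to zero, we see that $\frp\mapsto\psi^*(\frp)R_w$ is a bijection from the minimal primes of $\wh\cO_{Z_w,z}$ to those of $R_w$.

We will show that $\Spf R_w$ is the completion of $\Xtri$ at $x_w$.

\subsection{The trianguline variety lies in the model}

We use the following two results.

\begin{enumerate}
\item[(T1)] The space $\Xtri$ is equidimensional of dimension $n^2+d\,n(n+1)/2$. The subset $\Utri$ is Zariski open and dense, and is smooth over $\cT^n$. The $\tau$-Sen polynomial of the universal representation on $\Xtri$ is $\prod_i(T-\weight_\tau(\delta_i))$. See \cite[Th\'eor\`eme 2.6 and Proposition 2.9]{BHS17a}.

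\item[(T2)] There is a proper birational map $g:X'\to\Xtri$ of reduced rigid spaces, and a filtration of the pullback of the universal $(\ph,\Gamma_K)$-module by stable submodules, with the following property. Locally on $X'$, the $i$-th graded piece embeds into the module of rank one attached to $\delta_i$, with cokernel killed by a power of $t$. This is the global triangulation theorem \cite[Corollary 6.3.10]{KPX}.
\end{enumerate}

\begin{prop}\label{p:inclusion}
Suppose that $x_w\in\Xtri$, and put $R=\wh\cO_{\Xtri,x_w}$. Then $z\in Z_w$, and $\Spf R\subset\Spf R_w$ as closed formal subschemes of $\frY$.
\end{prop}

\begin{proof}
Let $x'\in X'$ be a point above $x_w$, and put $R'=\wh\cO_{X',x'}$. The map $\psi$ gives an $R'$-point $(\Phi,(\nu_\tau,G_\tau),a,b)$ of $Y\times\bA$. We claim that it lies in $Z_w$.

Let $A$ be an Artinian quotient of $R'$. After inverting $t$, the filtration in (T2) has free graded pieces near $x'$. So it induces a filtration of $M_A$ with quotients $\cR_A(\delta_i)[1/t]$. Applying $\omega$ gives a flag in $\cF(A)$ that is stable under $\Phi$ and the $\nu_\tau$, with eigenvalues $a_i$ and $b_{\tau,i}$. These flags are compatible as $A$ varies, so they define $F\in\cF(R')$.

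Let $c_{\tau,j}$ be the eigenvalue of $\nu_\tau$ on $\gr_jG_\tau$. By (T1), (F3) and Lemma~\ref{l:rank one},
\[
\prod_j(T-h_{\tau,j}-c_{\tau,j})=\prod_i(T-h_{\tau,w_\tau(i)}-b_{\tau,i}).
\]
The $h_{\tau,j}$ are distinct, so Hensel's lemma gives $c_{\tau,w_\tau(i)}=b_{\tau,i}$.

For $i\ne j$, the element $b_{\tau,i}-b_{\tau,j}$ is the germ of the function $\weight_\tau(\delta_i/\delta_j)$ minus a constant. By the smoothness in (T1), this function does not vanish on any irreducible component of $\Xtri$, and so not on any irreducible component of $X'$. Hence it is not a zero divisor in $R'$. By (X2), each generic point of $\Spec R'$, equipped with $F$, lies in $\wt Z_w$. Since $R'$ is reduced, the claim follows. In particular $z\in Z_w$.

Finally, $\cO_{\Xtri}\to g_*\cO_{X'}$ is an injection of coherent sheaves. By the theorem on formal functions, $R$ embeds into the product of the rings $\wh\cO_{X',x'}$ for $x'$ above $x_w$. The ideal of $Z_w$ vanishes in each of them, so it vanishes in $R$.
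\end{proof}

\subsection{Every branch occurs}

\sss{Refined crystalline families}\label{sss:families}
We adapt the density argument in the proof of \cite[Theorem 4.2.3]{BHS19}. Let $\frX^{\mathrm{cr}}\subset\frX$ be Kisin's space of crystalline representations with the weights of $r$ \cite{Kis08}. It carries a family of filtered $\ph$-modules. The space of bases of this family is smooth over the space of pairs $(\ph,(G_\tau))$ consisting of a Frobenius and Hodge flags; see \cite[\S2.2]{BHS17b}.

Let $\cW$ be the reduced rigid space of pairs $(r',F')$, where $r'\in\frX^{\mathrm{cr}}$ and $F'$ is a $\ph$-stable complete flag in $\Dcris(r')$ with $\pos(F'_\tau,G_\tau)\le w_\tau$ for all $\tau$. Let $\ph'_i$ be the eigenvalue of $\ph^f$ on $\gr_iF'$. Let $\cW^\circ\subset\cW$ be the open subset where
\[
\pos(F'_\tau,G_\tau)=w_\tau\ \text{ for all }\tau,\qquad\ph'_i/\ph'_j\notin\{1,q\}\ \text{ for all }i\neq j.
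\]

The subset $\cW^\circ$ is Zariski dense. Indeed, on the variety of triples $(\ph,F',(G_\tau))$ with $F'$ stable under $\ph$, the map to $(F',(G_\tau),(\ph'_i))$ is smooth. The preimage of a dense open set under a smooth map is dense. So the assertion reduces to the density of a product of Schubert cells in its closure, and to that of the condition on the $\ph'_i$ in a torus.

Replacing $\ph_i$ by $\ph'_i$ in the definition of $x_w$ gives a morphism $\cW\to\frX\times\cT^n$. At a point of $\cW^\circ$, the flag $F'$ defines a triangulation with this parameter; see \cite{Ber} and \cite[\S2.4]{BC}. So $\cW^\circ$ maps into $\Utri$. By density we obtain a morphism
\begin{equation}\label{eq:family}
\cW\longrightarrow\Xtri.
\end{equation}

\sss{Proof of Theorem~\ref{thm:intro model}}
If $x_w\in\Xtri$, then $\cB_w$ is non-empty by Proposition~\ref{p:inclusion} and Lemma~\ref{l:fiber}. Conversely, a closed point $F$ of $\cB_w$ gives a point $(r,F)$ of $\cW$, which \eqref{eq:family} sends to $x_w$. This proves the first assertion.

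Assume now that $x_w\in\Xtri$. By Proposition~\ref{p:inclusion}, $R$ is a quotient of $R_w$. Both rings are reduced and equidimensional of the same dimension. So the kernel of $R_w\to R$ is the intersection of a set $\Pi$ of minimal primes of $R_w$. By Corollary~\ref{c:branches}(1), Lemma~\ref{l:fiber} and Section~\ref{sss:framings}, the minimal primes of $R_w$ correspond to the connected components of $\cB_w$. We show that all of them lie in $\Pi$.

Let $F$ be a closed point of $\cB_w$, and let $R''$ be the quotient of $\wh\cO_{\cW,(r,F)}$ by a minimal prime. By \eqref{eq:family}, we have maps
\[
\wh\cO_{Z_w,z}\longrightarrow R_w\longrightarrow R\longrightarrow R''.
\]
Over an Artinian quotient $A$ of $R''$, the universal flag $F'$ gives a filtration of $M_A$ with quotients $\cR_A(\unr(\ph'_i))[1/t]$. Applying $\omega$ and passing to the limit, we get a $\Phi$-stable flag in $\cF(R'')$ lifting $F$, with eigenvalues $a_i$. The $\nu_\tau$ vanish, since the family is crystalline, and the position of the flag relative to $G_\tau$ is at most $w_\tau$. By (X1), we have lifted $\Spec R''\to Z_w$ to a map $\Spec R''\to\wt Z_w$ which sends the closed point to $F$.

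Let $i\neq j$ with $\ph_i=\ph_j$. Since $\cW^\circ$ is dense, $\ph'_i\neq\ph'_j$ in $R''$. The coordinates $b_\tau$ vanish on both $\unr(\ph'_i)$ and $\unr(\ph'_j)$, so Lemma~\ref{l:rank one} forces $a_i\neq a_j$ in $R''$. Hence the generic point of $\Spec R''$ maps into $Z_w^\circ$.

By Corollary~\ref{c:branches}(3) and Section~\ref{sss:framings}, the kernel of $R_w\to R''$ contains only one minimal prime, the one attached to the component of $F$. This kernel is a prime ideal containing $\bigcap_{\frp\in\Pi}\frp$, so it contains a member of $\Pi$. Thus the prime attached to the component of $F$ belongs to $\Pi$.

As $F$ was arbitrary, $R=R_w$. Part (1) is now \eqref{eq:smooth equivalence}, and part (2) follows from the description of the minimal primes of $R_w$. \qed

\section{Singular points}

In this section we produce the fibers needed for Theorems~\ref{thm:intro branches} and~\ref{thm:intro dominant}. The first construction uses Schubert calculus, and the second uses quiver flag varieties.

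\subsection{Points with several branches}\label{ss:branches}

Let $\lambda$ be a partition of $m\ge2$, and put $n=2m$.

\sss{The representation}
Let $V=V_1\oplus\dots\oplus V_m$ be a sum of planes over $L$. Let $\alpha_1,\dots,\alpha_m\in L^\times$ be distinct elements of the same valuation; thus \eqref{eq:hyp} will hold. Define a $\ph$-module $D$ over $K_0\otimes L\simeq L^f$ as a sum of $f$ copies of $V$, which $\ph$ permutes cyclically. The first $f-1$ transition maps are the identity, and the last is $\alpha_j$ on $V_j$. Then the $\ph$-stable $K_0\otimes L$-submodules of $D$ correspond to the graded subspaces $U=\bigoplus U_j$ of $V$.

For each $\tau$, choose a general flag $G_\tau$ in $V$, and let it define a filtration with jumps $0,1,\dots,n-1$. Enlarging $L$ if necessary, choose the common valuation of the $\alpha_j$ so that the Newton and Hodge numbers of $D$ agree.

\begin{lemma}
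The filtered $\ph$-module $D$ is weakly admissible.
\end{lemma}

\begin{proof}
It suffices to test $K_0\otimes L$-submodules \cite[Proposition 3.1.1.5]{BM}. Since $D$ has a single slope, it is enough to show the following: for a graded subspace $U$ of dimension $k$, the jumps of the filtration induced on $U$ by $G_\tau$ have sum at most $k(n-1)/2$.

This sum is $\binom k2+c$, where $c$ is the codimension of the Schubert cell of $\Gr(k,V)$ containing $U$. The graded subspaces of dimension $k$ form a variety of dimension at most $\min(k,n-k)$. By Kleiman's theorem \cite{Kle}, for general $G_\tau$ this variety meets no Schubert cell of larger codimension. Since $n\geq 4$, the sum is therefore at most
\[
\binom k2+\min(k,n-k)\le\binom k2+\frac{k(n-k)}2=\frac{k(n-1)}2.\qedhere
\]
\end{proof}

By the theorem of Colmez and Fontaine \cite{CF}, $D=\Dcris(r)$ for a crystalline representation $r$ of regular weight. Choose a basis of a stable lattice, and let $\bar r$ be the reduction.

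\sss{Proof of Theorem~\ref{thm:intro branches}}
Order the eigenvalues as $(\alpha_1,\dots,\alpha_m,\alpha_1,\dots,\alpha_m)$. A refinement is determined by its middle term $F_m=\ell_1\oplus\dots\oplus\ell_m$, where $\ell_j\subset V_j$ is a line. So $F\mapsto F_m$ is a closed embedding
\[
\cB=(\PP^1)^m\hookrightarrow\Gr(m,V).
\]
The dual of the tautological bundle pulls back to the sum of the $m$ line bundles $\cO(1)$. Let $\eta_1,\dots,\eta_m$ be their first Chern classes; they have square zero.

Let $\Omega_\lambda\subset\Gr(m,V)$ be the Schubert variety relative to $G_{\tau_1}$ whose class is the Schur polynomial $s_\lambda$ of the dual tautological bundle. It has codimension $m$. Its preimage in $\Fl(V)$ is a Schubert variety $\{F\mid\pos(F,G_{\tau_1})\le u\}$. Put $w_{\tau_1}=u$, and $w_\tau=w_0$ for $\tau\neq\tau_1$. Then $\cB_w=\cB\cap\Omega_\lambda$.

Since $G_{\tau_1}$ is general and the characteristic is zero, this intersection is finite and transverse \cite{Kle}. Its number of geometric points is the coefficient of $\eta_1\cdots\eta_m$ in $s_\lambda(\eta_1,\dots,\eta_m)$, which is $\syt(\lambda)$. Enlarge $L$ so that these points are rational. By Theorem~\ref{thm:intro model}, $x_w$ lies on $\Xtri$, which has exactly $\syt(\lambda)$ branches there.

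If $\syt(\lambda)>1$, the local ring is not normal. By Corollary~\ref{c:branches}(2) and Theorem~\ref{thm:intro model}(1), it does not satisfy $S_2$, so it is not Cohen--Macaulay. \qed

\subsection{Dominant points}\label{ss:dominant}

Assume that $\ph^f$ is semisimple and that $\ph_{s+1}=\dots=\ph_{s+m}$ for some $s$ and $m$. Choose an embedding $L\to\CC$, and let $Z$ be the base change of $Z_{w_0}$ to $\CC$. For a tuple of flags $G=(G_\tau)$, let $z_G\in Z$ be the point with these flags and with $\Phi$, $\nu_\tau$, $a$ and $b$ all zero. The point $z$ has this form.

\sss{Quiver flag varieties}
Consider a quiver with no oriented cycles and with at most one arrow between any two vertices. Let $N=\bigoplus_vN_v$ be a complex representation of total dimension $m$. Let $\mathbf v=(v_1,\dots,v_m)$ be a sequence of vertices in which each $v$ occurs $\dim N_v$ times. Write $\Fl_{\mathbf v}(N)$ for the reduced variety of complete flags of subrepresentations of $N$ whose $j$-th quotient is supported at $v_j$.

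\begin{prop}\label{p:nearby}
Suppose that $\Fl_{\mathbf v}(N)$ is non-empty. Then every point $z_G$ lies in the closure of the set of $y\in Z$ whose reduced fiber $\pi^{-1}(y)$ is isomorphic to $\Fl_{\mathbf v}(N)$.
\end{prop}

\begin{proof}
Fix $F^0\in\cF$. The conclusion is a closed condition on $G$, so we may assume that $G_{\tau_1}$ is opposite to $F^0$. Then $V$ is the direct sum of the lines $\ell_i=F^0_i\cap G_{\tau_1,n+1-i}$. Identify $F^0_{s+m}/F^0_s$ with $N$ in such a way that $N_v$ is the sum of the images of the $\ell_{s+j}$ with $v_j=v$.

Choose complex numbers $b_1,\dots,b_n$ such that $b_{s+i}=b_{s+j}$ whenever $v_i=v_j$, and with no other coincidences. Let $\nu_{\tau_1}$ act on $\ell_i$ by $b_i$, and put $\nu_\tau=0$ for $\tau\neq\tau_1$. Next choose a decomposition
\[
V=F_s^0\oplus V'\oplus V''
\]
into graded subspaces with $F^0_s\oplus V'=F^0_{s+m}$. Then $V'\simeq N$, and $V'$ is concentrated in the single degree $\ph_{s+1}$. Let $\Phi$ act on $V'$ by the sum of the arrows of $N$, and by zero on the other two summands. It is graded and nilpotent. Put $b_{\tau_1,i}=b_i$, and set all other coordinates of $\bA$ to zero. This defines a point $y\in Y\times\bA$, whose fiber we now compute.

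Let $\mathcal E$ be the variety of complete flags $F$ that are stable under $\nu_{\tau_1}$, with eigenvalue $b_i$ on $\gr_iF$. It is the product of the flag varieties of the eigenspaces, so it is irreducible. It contains $F^0$, so the flags opposite to $G_{\tau_1}$ are dense in it. Hence $(\nu_{\tau_1},F,G_{\tau_1})\in X_{w_0}$ for all $F\in\mathcal E$. For $\tau\neq\tau_1$, the corresponding condition holds by (X1).

For $i\le s$ and for $i\ge s+m$, the space $F^0_i$ is a sum of full eigenspaces of $\nu_{\tau_1}$. So every $F\in\mathcal E$ has $F_i=F^0_i$ for these $i$. Its other terms are sums of $F^0_s$ and a subspace of $V'$. Therefore $\mathcal E\subset\cF$.

It follows that $\pi^{-1}(y)$ is the set of $\Phi$-stable flags in $\mathcal E$. A subspace of $N$ is stable under $\nu_{\tau_1}$ exactly when it is graded by the vertices. As there are no multiple arrows, it is then stable under $\Phi$ exactly when it is a subrepresentation. Thus $\pi^{-1}(y)\simeq\Fl_{\mathbf v}(N)$, and in particular $y\in Z$.

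Finally, multiply $\Phi$, the $\nu_\tau$ and the coordinates of $\bA$ by a scalar $c\in\CC^\times$. This does not change the fiber, and the resulting point tends to $z_G$ as $c\to0$.
\end{proof}

\sss{Proof of Theorem~\ref{thm:intro dominant}(1)}
Take $m=6$ and $N_1=N_2=N_3=\CC^2$. Let the arrows $3\to2$ and $2\to1$ act by the identity, and let the arrow $3\to1$ act by $\mathrm{diag}(1,-1)$. Put $\mathbf v=(1,2,3,1,2,3)$.

A flag of type $\mathbf v$ is determined by its third term, which is a subrepresentation consisting of a line at each vertex. The identity arrows force the three lines to coincide. The remaining arrow forces this line to be one of the two coordinate axes. So $\Fl_{\mathbf v}(N)$ consists of two points.

By Proposition~\ref{p:nearby} and Corollary~\ref{c:branches}(1), $z$ lies in the closure of a set of points at which $Z$ has two branches. The non-normal locus is closed, so $Z$ is not normal at $z$. By Corollary~\ref{c:branches}(2), its local ring there does not satisfy $S_2$. Theorem~\ref{thm:intro model}(1) transfers this to $\Xtri$. \qed

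\sss{Proof of Theorem~\ref{thm:intro dominant}(2)}
Take $m=10$, with $N_1=N_4=\CC^3$ and $N_2=N_3=\CC^2$. Let $e_1,e_2,e_3$ be the standard basis of $N_1$. For $j=2,3$, define arrows by
\[
4\to1:\ x\mapsto x_1e_1,\qquad 4\to j:\ x\mapsto(x_j,0),\qquad j\to1:\ (c,c')\mapsto c\,e_j.
\]
Put $\mathbf v=(1,1,2,3,4,1,2,3,4,4)$.

The fifth term of a flag of type $\mathbf v$ is a subrepresentation $U$ such that $U_1$ is a plane and $U_2,U_3,U_4$ are lines. The rest of the flag consists of a line in $U_1$ and a line in $N_4/U_4$, which may be chosen freely. Write $U_4=\CC x$ and $U_1=\ker\xi$. The condition that $U$ is a subrepresentation says that $x_1\xi_1=0$ and that, for $j=2,3$,
\[
U_j=\CC(1,0)\ \text{ if }x_j\neq0,\qquad U_j=\CC(0,1)\ \text{ if }\xi_j\neq0.
\]
Hence $\Fl_{\mathbf v}(N)$ maps onto
\[
\Gamma=\{([x],[\xi])\in\PP^2\times\PP^2\mid x_1\xi_1=x_2\xi_2=x_3\xi_3=0\},
\]
and the fibers are products of projective lines.

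The curve $\Gamma$ is a cycle of six projective lines: on three of them $x$ is a coordinate vector, and on the other three $\xi$ is. So $\Gamma$ is connected and $H^1(\Gamma,\ZZ)=\ZZ$. A proper surjection with connected fibers induces an injection on $H^1$, by the Leray spectral sequence. Therefore $\Fl_{\mathbf v}(N)$ is connected and $H^1(\Fl_{\mathbf v}(N),\ZZ)\neq0$.

Let $C\subset Z$ be the image of the non-Cohen--Macaulay locus of the normalization. It is closed. By Lemma~\ref{l:H1}, it contains every point whose fiber is $\Fl_{\mathbf v}(N)$. By Proposition~\ref{p:nearby}, it contains $z$. So the normalization of $\cO_{Z,z}$ is not Cohen--Macaulay, and Theorem~\ref{thm:intro model}(1) transfers this to $\Xtri$. \qed

\begin{thebibliography}{BHS17b}

\bibitem[BC09]{BC}
J.~Bella\"iche and G.~Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque \textbf{324} (2009).

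\bibitem[Ber08]{Ber}
L.~Berger, \emph{\'Equations diff\'erentielles $p$-adiques et $(\varphi,N)$-modules filtr\'es}, Ast\'erisque \textbf{319} (2008), 13--38.

\bibitem[BMP25]{BMP}
A.~Betina, A.~Maksoud and A.~Pozzi, \emph{The eigencurve at crystalline points with scalar Frobenius and Gross--Stark regulators}, arXiv:2502.00876.

\bibitem[BHS17a]{BHS17a}
C.~Breuil, E.~Hellmann and B.~Schraen, \emph{Une interpr\'etation modulaire de la vari\'et\'e trianguline}, Math. Ann. \textbf{367} (2017), 1587--1645.

\bibitem[BHS17b]{BHS17b}
C.~Breuil, E.~Hellmann and B.~Schraen, \emph{Smoothness and classicality on eigenvarieties}, Invent. Math. \textbf{209} (2017), 197--274.

\bibitem[BHS19]{BHS19}
C.~Breuil, E.~Hellmann and B.~Schraen, \emph{A local model for the trianguline variety and applications}, Publ. Math. IH\'ES \textbf{130} (2019), 299--412.

\bibitem[BM02]{BM}
C.~Breuil and A.~M\'ezard, \emph{Multiplicit\'es modulaires et repr\'esentations de $\mathrm{GL}_2(\mathbb{Z}_p)$ et de $\mathrm{Gal}(\overline{\mathbb{Q}}_p/\mathbb{Q}_p)$ en $\ell=p$}, Duke Math. J. \textbf{115} (2002), 205--310.

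\bibitem[CF00]{CF}
P.~Colmez and J.-M.~Fontaine, \emph{Construction des repr\'esentations $p$-adiques semi-stables}, Invent. Math. \textbf{140} (2000), 1--43.

\bibitem[CMQ26]{CMQ}
A.~Conti, M.~Moakher and J.~Quast, \emph{The trianguline variety for reductive groups}, arXiv:2607.02215.

\bibitem[Fon04]{Fon}
J.-M.~Fontaine, \emph{Arithm\'etique des repr\'esentations galoisiennes $p$-adiques}, Ast\'erisque \textbf{295} (2004), 1--115.

\bibitem[Gab62]{Gab}
P.~Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France \textbf{90} (1962), 323--448.

\bibitem[Gro65]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde partie}, Publ. Math. IH\'ES \textbf{24} (1965).

\bibitem[KPX14]{KPX}
K.~Kedlaya, J.~Pottharst and L.~Xiao, \emph{Cohomology of arithmetic families of $(\varphi,\Gamma)$-modules}, J. Amer. Math. Soc. \textbf{27} (2014), 1043--1115.

\bibitem[Kis08]{Kis08}
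M.~Kisin, \emph{Potentially semi-stable deformation rings}, J. Amer. Math. Soc. \textbf{21} (2008), 513--546.

\bibitem[Kis09]{Kis09}
M.~Kisin, \emph{Moduli of finite flat group schemes, and modularity}, Ann. of Math. \textbf{170} (2009), 1085--1180.

\bibitem[Kle74]{Kle}
S.~Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974), 287--297.

\bibitem[Liu08]{Liu}
R.~Liu, \emph{Cohomology and duality for $(\varphi,\Gamma)$-modules over the Robba ring}, Int. Math. Res. Not. (2008), no.~3.

\bibitem[Mow23]{Mow}
S.~Mowlavi, \emph{Tangent spaces on the trianguline variety at companion points}, arXiv:2303.05472.

\bibitem[Qia25]{Qian}
L.~Qian, \emph{The local companion points conjecture}, arXiv:2510.00281.

\bibitem[Rei13]{Rei}
M.~Reineke, \emph{Every projective variety is a quiver Grassmannian}, Algebr. Represent. Theory \textbf{16} (2013), 1313--1314.

\bibitem[VX16]{VX}
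K.~Vilonen and T.~Xue, \emph{The null-cone and cohomology of vector bundles on flag varieties}, Represent. Theory \textbf{20} (2016).

\bibitem[Wu21]{Wu}
Z.~Wu, \emph{Local models for the trianguline variety and partially classical families}, arXiv:2103.03823.

\end{thebibliography}

\end{document}
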